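\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
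\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{KP integrability and the bootstrap of the complex Liouville string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the amplitudes of the complex Liouville string, as given by topological recursion, form a KP tau function, and we write it as an explicit Fredholm determinant. We also settle the uniqueness problem for the analytic bootstrap of~\cite{CEMRa}: its general constraints determine an $n$-point amplitude from the lower ones if and only if $n\leq 3$, and exactly one solution is KP integrable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The complex Liouville string was introduced by Collier, Eberhardt, M\"uhlmann, and Rodriguez~\cite{CEMRa,CEMRb,CEMRc}, who conjectured that its amplitudes are computed by topological recursion on a transcendental curve. Their main evidence is an analytic bootstrap, that is, a list of constraints on the amplitudes. They showed that its solution is unique in two cases and left the general case open. We determine when the solution is unique, and we show that the KP hierarchy supplies the missing constraint. The proof goes through a closed formula for topological recursion, which we obtain from loop equations. All definitions and statements are collected in this introduction.

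\subsection{The amplitudes}

\subsubsection{Topological recursion}
Let $\cC\subset\C$ be a discrete set. Let $x$ and $y$ be holomorphic near $\cC$, with $x'(a)=0$, $x''(a)\neq0$, and $y'(a)\neq0$ for all $a\in\cC$. Near each $a$ we write $u\mapsto\bar u$ for the non-trivial involution that preserves $x$. We put $\set{n}=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$.

The topological recursion~\cite{EO07} starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $2g-1+n>0$ it sets
\begin{multline}\label{eq:TR}
\omega_{g,n+1}(z,z_{\set n})=\frac12\sum_{a\in\cC}\Res_{u=a}
\Big(\frac{dz}{z-u}-\frac{dz}{z-\bar u}\Big)\frac{1}{(y(u)-y(\bar u))\,dx(u)}\\
\times\Big[\omega_{g-1,n+2}(u,\bar u,z_{\set n})+
\sum_{\substack{g_1+g_2=g,\ J\sqcup J'=\set n\\ \text{no }\omega_{0,1}}}
\omega_{g_1,1+|J|}(u,z_J)\,\omega_{g_2,1+|J'|}(\bar u,z_{J'})\Big].
\end{multline}
Throughout the paper $\chi=2g-2+n$. For $\chi>0$ and entire functions $f_j$ we define the \emph{moments}
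\begin{equation}\label{eq:moments}
M_{g,n}(f_1,\dots,f_n)=\sum_{a_1,\dots,a_n\in\cC}\Res_{z_1=a_1}\cdots\Res_{z_n=a_n}
f_1(z_1)\cdots f_n(z_n)\,\omega_{g,n},
\end{equation}
whenever the sum converges absolutely.

\subsubsection{The spectral curve}
Fix $b\in\C$ with $b^2\notin\R$; the physical case is $b^2\in i\R$. The curve of the complex Liouville string is
\begin{equation}\label{eq:curve}
x(z)=2\cos(\pi b^{-1}\sqrt z),\qquad y(z)=2\cos(\pi b\sqrt z),\qquad \cC=\{b^2m^2\mid m\geq1\}.
\end{equation}
(In~\cite{CEMRc} the function $x$ has the opposite sign and $\omega_{0,1}=-y\,dx$, which is the same form.) The critical points of $y$ form a second infinite set, $\cC^\vee=\{b^{-2}m^2\mid m\geq 1\}$.

\begin{definition}[\cite{CEMRc}]\label{def:amp}
The \emph{amplitudes} are defined, for small momenta $p_j$ and then by analytic continuation, as
\begin{equation}\label{eq:amp}
\A^{(b)}_{g,n}(p_1,\dots,p_n)=M_{g,n}(f_{p_1},\dots,f_{p_n}),\qquad
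f_p(z)=\frac{\cos(2\pi p\sqrt z)-1}{p}.
\end{equation}
\end{definition}

The constant term in $f_p$ plays no role, as $\omega_{g,n}$ has no residues. We usually omit the superscript $b$. The conjecture of~\cite{CEMRa} is that $\A_{g,n}$ equals the worldsheet amplitude, an integral of a product of two Liouville correlators over the moduli space of curves.

\subsubsection{Formula in terms of stable graphs}
We need one result of~\cite{CEMRc}, see also~\cite[equation (13)]{CEMRa}. It is an instance of the formula of~\cite{Eyn14,DOSS14}, and states that
\begin{equation}\label{eq:graphs}
\A_{g,n}=\sum_{\Gamma}\frac1{|\Aut\Gamma|}\int'\prod_e(-2p_e\,dp_e)
\prod_v\Big(\frac{(-1)^{m_v}b}{\sqrt2\sin\pi m_vb^2}\Big)^{\chi_v}\,\mathsf V_v
\prod_{j\in v}\sqrt2\sin(2\pi m_vbp_j).
\end{equation}
The sum is over the stable graphs of type $(g,n)$ whose vertices carry colours $m_v\geq1$. Each edge $e$ carries a momentum $p_e$. The index $j$ runs over the half-edges at $v$, and $\chi_v=2g_v-2+n_v$. The factor $\mathsf V_v$ is a polynomial in the $p_j^2$ that does not depend on the colours. Finally, $\int'p^{l}e^{-\lambda p}dp$ means $l!/\lambda^{l+1}$ for $\lambda\neq0$, and $0$ for $\lambda=0$.

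\subsection{The bootstrap problem}

\subsubsection{The constraints}
Put $\Lambda=b\Z+b^{-1}\Z$. The \emph{resonance hyperplanes} of type $(g,n)$ are given by
\begin{equation}
\pm p_1\pm\dots\pm p_n\in\Lambda_\chi\coloneqq\{rb+sb^{-1}\mid |r|,|s|\in\chi/2+\Z_{\geq0}\}.
\end{equation}
The amplitude $\A_{0,3}$ is known directly from the worldsheet. For the others, the bootstrap of~\cite{CEMRa,CEMRb} imposes the following constraints.
\begin{itemize}
\item[(i)] The poles are simple and lie on the resonance hyperplanes. The discontinuities across branch cuts are prescribed by the lower amplitudes.
\item[(ii)] The amplitude is symmetric, it is odd in each $p_j$, and
\begin{equation}\label{eq:sym}
\A^{(1/b)}_{g,n}(p)=(-1)^n\A^{(b)}_{g,n}(p),\qquad \A^{(-ib)}_{g,n}(ip)=(-i)^n\A^{(b)}_{g,n}(p).
\end{equation}
\item[(iii)] The values at the degenerate momenta $p_j\in\frac12\Lambda$ are prescribed by the lower amplitudes. This includes the vanishing at $p_j=b/2$ and $p_j=1/(2b)$, the dilaton equation, and the higher equations of motion.
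\item[(iv)] The growth in the momenta is subexponential.
\end{itemize}
Constraint (iv) is an assumption in~\cite{CEMRa,CEMRb}. Uniqueness is proved there for $(g,n)=(1,1)$ and for $(g,n)=(0,4)$, where an additional triality symmetry is available. The problem is left open for all higher $(g,n)$. For recent worldsheet results on higher amplitudes at degenerate momenta see~\cite{Art26}.

Two solutions with the same lower amplitudes differ by a function of the following kind. We take this as the precise form of the uniqueness problem.

\begin{definition}
A \emph{null solution} of type $(g,n)$ is a meromorphic function on $\C^n$ that is symmetric and odd in each variable, has at most simple poles, all on resonance hyperplanes, vanishes on the hyperplanes $p_j\in\frac12\Lambda$, and for every $\delta>0$ is $O(e^{\delta|p|})$ at distance at least $\delta$ from the resonance hyperplanes.
\end{definition}

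\begin{proposition}\label{prop:null}
Let $n\geq1$, $\chi>0$, and $(g,n)\neq(0,3)$. A non-zero null solution of type $(g,n)$ exists if and only if $n\geq4$. In that case it can be chosen to satisfy equation~\eqref{eq:sym}.
\end{proposition}

So a further constraint is needed.

\subsubsection{The KP hierarchy}
We have $f_p=\sum_{l\geq1}(-4\pi^2)^lp^{2l-1}z^l/(2l)!$. Hence any germ $\A'_{g,n}$ at $p=0$ that is symmetric and odd in each variable can be written as $M'_{g,n}(f_{p_1},\dots,f_{p_n})$ for a unique symmetric multilinear form $M'_{g,n}$ on $z\C[z]$. The \emph{partition function} of a family of such germs is
\begin{equation}\label{eq:Z}
Z(t)=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}M'_{g,n}(f,\dots,f),\qquad f=\sum_{l\geq1}t_lz^l .
\end{equation}
We call the family \emph{KP integrable} if $Z$ is a tau function of the KP hierarchy in the times $t_l$. The terms with $n=1$ do not affect this property, and the dilaton equation recovers them from the terms with $n=2$. We therefore leave them out of the next definition.

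Write $p_j=r_jb+s_jb^{-1}$ with $r_j,s_j\in\R$. The \emph{$r$-tube} in $\C^n$ is defined by
\begin{equation}
|r_i|+|r_j|<\tfrac12\quad(i\neq j),\qquad |r_1|+\dots+|r_n|<1,
\end{equation}
and the \emph{$s$-tube} by the same inequalities for the $s_j$. Let $\mathfrak T_n$ be their union. It contains none of the poles and branch points of constraint (i).

\begin{definition}\label{def:adm}
A family $(\A'_{g,n})_{n\geq2,\,\chi>0}$ is \emph{admissible} if $\A'_{0,3}=\A_{0,3}$ and, for $\chi\geq2$,
\begin{itemize}
\item[(a)] $\A'_{g,n}$ is holomorphic on $\mathfrak T_n$, and for $n=2$ it is bounded on bounded subsets of $\mathfrak T_2$;
\item[(b)] $\A'_{g,n}$ is symmetric and odd in each variable;
\item[(c)] $\A'_{g,n}$ vanishes at $p_1=b/2$ and at $p_1=1/(2b)$ when the other momenta are small.
\end{itemize}
\end{definition}

This retains only a small part of (i)--(iii), and nothing of (iv). Our main result is the following.

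\begin{theorem}\label{thm:main}
The amplitudes of the complex Liouville string form an admissible family, and this family is KP integrable. It is the only admissible family that is KP integrable.
\end{theorem}

The integrability follows from a closed formula, which we now describe.

\subsection{A closed formula for topological recursion}

\subsubsection{Tame curves}
We return to general data $(\cC,x,y)$. We assume that the distances between the points of $\cC$ are bounded below, and we fix $\rho>0$. A sequence indexed by $a\in\cC$ is \emph{moderate} if it is bounded by a polynomial in $|a|$. It is \emph{small} if it is $O(e^{-c|a|^\rho})$ for some $c>0$. Small sequences are summable.

Consider families $\phi=(\phi_a)_{a\in\cC}$ of Laurent series $\phi_a\in\C(\!(u-a)\!)$ with uniformly bounded pole orders. Let $\cG$ consist of those for which, for each $j$, the coefficients of $(u-a)^j$ form a moderate sequence. It is a differential algebra. Replacing `moderate' by `small' gives a differential ideal $\cG_0$. We identify a meromorphic function with the family of its expansions.

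\begin{definition}
The curve is \emph{tame} if $\alpha\coloneqq x''/x'$ and $\beta\coloneqq y''/y'$ lie in $\cG$ and $\eps\coloneqq1/(x'y')$ lies in $\cG_0$.
\end{definition}

Every curve with finite $\cC$ is tame. The curve~\eqref{eq:curve} is tame with $\rho=1/2$, see section~\ref{sec:realline}.

Let $\cM_n$ be the space of functions
\begin{equation}
\sum_{a\in\cC^n}\ \sum_{1\leq j_1,\dots,j_n\leq N}\frac{\gamma(a,j)}{(z_1-a_1)^{j_1}\cdots(z_n-a_n)^{j_n}},
\qquad \gamma(a,j)=O\big(e^{-c\sum_i|a_i|^\rho}\big),
\end{equation}
where $N$ and $c>0$ depend on the function. We write $\langle\phi\rangle=\sum_a\Res_{u=a}\phi_a\,du$. For $z\notin\cC$ put $e_z(u)=1/(z-u)$. The sum of the principal parts of $\phi\in\cG_0$ is
\begin{equation}
(P\phi)(z)=\langle e_z\phi\rangle,\qquad P\colon\cG_0\to\cM_1\subset\cG.
\end{equation}

\subsubsection{The kernel}
Define $R(z,t)=O(t^3)$ by
\begin{equation}
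\varphi(z,t)\coloneqq\int_z^{z+t}\big(y(s)-y(z)\big)\,x'(s)\,ds=\frac{t^2}{2\eps(z)}+R(z,t).
\end{equation}
The \emph{Fourier operator} of the curve is the formal Gaussian integral
\begin{equation}\label{eq:F}
(F\psi)(z)=\sum_{l\geq0}\frac1{l!}\Big(-\frac{\hbar\eps(z)}2\Big)^l\partial_t^{2l}
\bigg[e^{R(z,t)/\hbar}\sqrt{\frac{x'(z+t)}{x'(z)}}\;\psi(z+t)\bigg]_{t=0}.
\end{equation}
It is a power series in $\hbar$ whose coefficients are differential operators:
\begin{equation}\label{eq:F1}
F=1+\hbar\Big(-\frac12\,\partial\circ\eps\circ\partial+\frac{\eps}8\Big(\frac{x'''}{x'}+\frac{y'''}{y'}\Big)
-\frac{5\eps}{24}(\alpha^2+\alpha\beta+\beta^2)\Big)+O(\hbar^2).
\end{equation}
We put
\begin{equation}\label{eq:K}
V=F-1,\qquad T=\sum_{l\geq0}V(-PV)^l,\qquad k(z,w)=\langle e_z\,Te_w\rangle .
\end{equation}
For any kernel $k$ we write $K(z,w)=1/(z-w)+k(z,w)$. Its \emph{cyclic sums} are $\Omega_1[k](z)=k(z,z)$ and, for $n\geq2$,
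\begin{equation}
\Omega_n[k]=(-1)^{n-1}\sum_{\sigma}\prod_{i=1}^nK(z_i,z_{\sigma(i)})-\frac{\delta_{n,2}}{(z_1-z_2)^2},
\end{equation}
where $\sigma$ runs over the $n$-cycles in the symmetric group.

\begin{theorem}\label{thm:kernel}
For a tame curve the sums in equation~\eqref{eq:TR} converge absolutely, and $\omega_{g,n}\in\cM_n\,dz_1\cdots dz_n$ for $\chi>0$. With $k$ as in equation~\eqref{eq:K}, we have for all $n\geq1$
\begin{equation}
\sum_{g\,:\,\chi>0}\hbar^{2g-2+n}\,\omega_{g,n}=\Omega_n[k]\;dz_1\cdots dz_n .
\end{equation}
\end{theorem}

\subsubsection{The Fredholm determinant}
For a polynomial $f$ define matrices $G$ and $h[f]$, with indices in $\Z_{\geq0}$, by
\begin{equation}
G_{ij}=\langle u^i\,T(u^j)\rangle,\qquad
\sum_{i,j}h[f]_{ji}\,u^jv^i=\frac{e^{f(u)-f(v)}-1}{u-v}.
\end{equation}

\begin{theorem}\label{thm:det}
For a tame curve, the partition function~\eqref{eq:Z} of the moments $M_{g,n}$, $n\geq1$, equals $\det(1+G\,h[f])$ as a formal series. In particular, it is a KP tau function.
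\end{theorem}

For the curve~\eqref{eq:curve} the sums of residues become integrals. Orient the real line so that $\cC$ lies on its left, and put
\begin{equation}
\kappa=\frac{F-1}{F+1},\qquad (H\phi)(z)=\frac1{\pi i}\ \mathrm{p.v.}\!\int_\R\frac{\phi(u)\,du}{z-u}.
\end{equation}
For non-empty $I\subset\set n$ let
\begin{equation}
L_I(u,v)=\frac1{\pi i}\sum_{l\geq0}(-\kappa H)^l\kappa\;
\frac{\prod_{j\in I}\big(f_{p_j}(u)-f_{p_j}(v)\big)}{u-v},
\end{equation}
where all operators act on the variable $u$.

\begin{theorem}\label{thm:closed}
At each order in $\hbar$, and for small momenta,
\begin{equation}\label{eq:closed}
\sum_{g\,:\,\chi>0}\hbar^{2g-2+n}\A_{g,n}=\sum_{l=1}^n\frac{(-1)^{l-1}}{l}
\sum_{\substack{I_1\sqcup\dots\sqcup I_l=\set n\\ I_j\neq\emptyset}}\int_{\R^l}
L_{I_1}(u_1,u_2)\cdots L_{I_l}(u_l,u_1)\,du_1\cdots du_l .
\end{equation}
\end{theorem}

Thus every amplitude is a finite sum of iterated integrals of elementary functions, and no intersection numbers are needed to write it down. For example, equation~\eqref{eq:F1} gives
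\begin{equation}
\A_{0,3}=-\frac1{2\pi i}\int_\R\eps\,f'_{p_1}f'_{p_2}f'_{p_3}\,du,\qquad
\A_{1,1}=\frac1{48\pi i}\int_\R\eps\,(\alpha'+\beta'-\alpha\beta)\,f'_{p_1}\,du .
\end{equation}

\begin{remark}
Contour integrals of this kind were found in~\cite{CEMRb} for $(g,n)=(0,3)$, $(1,1)$, and $(0,4)$, in order to exhibit the duality $b\to1/b$ of equation~\eqref{eq:sym}. For general $(g,n)$ the duality was derived in~\cite{CEMRc} by induction. In equation~\eqref{eq:closed} it holds term by term, see remark~\ref{rem:duality}.
\end{remark}

\begin{remark}
For finite $\cC$, the existence of a kernel as in theorem~\ref{thm:kernel}, and hence KP integrability, is a theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKSc}. Closed formulas are known when the recursion with $x$ and $y$ exchanged is trivial~\cite{Hoc23,ABDKSa,ABDKSb}. Convergence of the recursion for curves with infinitely many ramification points, including that of the complex Liouville string, is treated by Weller~\cite{Wel26} through approximation by curves with finitely many. What is new in theorems~\ref{thm:kernel} and~\ref{thm:det} is the explicit formula, which holds even when both $x$ and $y$ have infinitely many critical points.
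\end{remark}

\subsection{Further remarks}
Several ideas in the proof come from earlier work. The Gaussian integral~\eqref{eq:F} is, up to conventions, the one that transforms the kernel under the exchange of $x$ and $y$ in~\cite{ABDKSb}, see also~\cite{KM95}. The operators $x$ and $\hat y$ of section~\ref{sec:kernel} are Kac--Schwarz operators~\cite{KS91}. The relation between cyclic sums and loop equations goes back to~\cite{BE09}, and the passage from loop equations to the recursion follows~\cite{BEO15,BS17}. The technique of extracting the quadratic loop equation from a fermionic bilinear, summed over the two local sheets, is used in~\cite{DKPS23}. Series of iterated residues similar to~\eqref{eq:K} appear in the convolution formulas of~\cite{ABDKSd}.

We do not prove that the amplitudes of definition~\ref{def:amp} equal the worldsheet integrals. Suppose, however, that these integrals are admissible and satisfy the dilaton equation, as the physical arguments of~\cite{CEMRb} indicate. Then theorem~\ref{thm:main} shows that the conjecture of~\cite{CEMRa} is equivalent to their KP integrability, with no assumption on growth. It would be interesting to derive this integrability on the worldsheet.

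\section{The Fourier operator and the kernel}\label{sec:kernel}

In this section and the next the curve is tame. The transpose of a differential operator is defined by $\partial^{\mathsf t}=-\partial$. Put
\begin{equation}
X=\frac1{\sqrt{x'}}\circ\partial\circ\frac1{\sqrt{x'}},\qquad
Y=\frac1{\sqrt{y'}}\circ\partial\circ\frac1{\sqrt{y'}},\qquad \hat y=y+\hbar X .
\end{equation}
The square roots cancel, so these operators have meromorphic coefficients. We have $\hat y^{\mathsf t}=y-\hbar X$. The coefficients of $Y$ are holomorphic at $\cC$.

\begin{lemma}\label{lem:F}
We have $F=1+\sum_{l\geq1}(\hbar\eps)^lF_l$, where the $F_l$ are differential operators whose coefficients are differential polynomials in $\alpha$ and $\beta$. Moreover,
\begin{equation}\label{eq:intertwine}
F\,x\,F^{-1}=x-\hbar Y,\qquad F\,\hat y\,F^{-1}=y .
\end{equation}
\end{lemma}

\begin{proof}
Write $R/\hbar=\eps R/(\hbar\eps)$. The Taylor coefficients in $t$ of $\eps R$ and of the square root in~\eqref{eq:F} are polynomials in the ratios $x^{(j)}/x'$ and $y^{(j)}/y'$, and these ratios are differential polynomials in $\alpha$ and $\beta$. The term with $R^j$ contributes to the $l$-th summand of~\eqref{eq:F} only if $2l\geq3j$, and then it carries the factor $(\hbar\eps)^{l-j}$. This proves the first claim.

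For a power series $\gamma$ in $t$ let $\mathbb E_0[\gamma]=e^{-\hbar\eps\partial_t^2/2}\gamma|_{t=0}$ and $\mathbb E[\gamma]=\mathbb E_0[e^{R/\hbar}\gamma]$. On monomials one checks that
\[
\mathbb E_0[t\gamma]=-\hbar\eps\,\mathbb E_0[\gamma_t],\qquad
\mathbb E_0[t^2\gamma]=-\hbar\eps\,\mathbb E_0[\gamma]+\hbar^2\eps^2\,\mathbb E_0[\gamma_{tt}].
\]
These identities give integration by parts and differentiation under the integral sign:
\begin{equation}\label{eq:gauss}
\mathbb E[\hbar\gamma_t+\varphi_t\gamma]=0,\qquad
\hbar\,\partial_z\big(\sqrt\eps\;\mathbb E[\gamma]\big)=\sqrt\eps\;\mathbb E[\hbar\gamma_z+\varphi_z\gamma].
\end{equation}
With $w=z+t$ we have $F\psi=x'(z)^{-1/2}\,\mathbb E[\sqrt{x'(w)}\,\psi(w)]$ and
\[
\varphi_t=\big(y(w)-y(z)\big)x'(w),\qquad \varphi_z-\varphi_t=-y'(z)\big(x(w)-x(z)\big).
\]
The first identity in~\eqref{eq:gauss}, for $\gamma=\psi(w)/\sqrt{x'(w)}$, reads $F\hat y\psi=yF\psi$. Now take $\gamma=\sqrt{x'(w)}\,\psi(w)$, so that $\gamma_z=\gamma_t$. Subtracting $\sqrt\eps$ times the first identity from the second gives $\hbar YF\psi=xF\psi-F(x\psi)$.
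\end{proof}

By this lemma $V$ maps $\cG[[\hbar]]$ to $\hbar\cG_0[[\hbar]]$, so equation~\eqref{eq:K} makes sense, and $T=V(1+PV)^{-1}$. Put $\tilde F=(F^{\mathsf t})^{-1}$. A subscript on an operator indicates the variable on which it acts.

\begin{lemma}\label{lem:K}
We have $k\in\hbar\cM_2[[\hbar]]$. For $w\notin\cC$ the series $F_zK(z,w)$ has no pole at $z\in\cC$. For $z\notin\cC$ the series $\tilde F_wK(z,w)$ has no pole at $w\in\cC$.
\end{lemma}

\begin{proof}
We claim that, at each order in $\hbar$, each Laurent coefficient of $V(PV)^le_w$ at $a$ has the form
\[
\sum_{a'\in\cC}\sum_{1\leq j\leq N}\frac{\gamma(a,a',j)}{(w-a')^j},\qquad
\gamma(a,a',j)=O\big(e^{-c(|a|^\rho+|a'|^\rho)}\big).
\]
For $l=0$ only $a'=a$ occurs, and the claim holds because the coefficients of $V$ lie in $\cG_0$. Applying $P$ sums over $a$ with bounded weights, since $\cC$ is separated. The resulting coefficients are $O(e^{-c|a'|^\rho})$, uniformly in the new point of expansion. Applying $V$ restores the decay in that point. This proves the claim, and hence the first statement.

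Let $\psi=-(1+PV)^{-1}e_w$. Then $\psi=-e_w+PTe_w=K(\cdot,w)$. Also $\psi=-e_w-PV\psi$, so
\[
F\psi=\psi+V\psi=-e_w+(1-P)V\psi .
\]
This has no poles at $\cC$, which is the second statement.

So far we used only that $F-1$ has coefficients in $\hbar\cG_0[[\hbar]]$. The same is true of $\tilde F-1$. Let $\tilde K$ be the kernel built from $\tilde F$. For distinct $z,w\notin\cC$ consider the function $u\mapsto\tilde K(u,z)K(u,w)$. Integration by parts gives, for $a\in\cC$,
\[
\Res_{u=a}\tilde K(u,z)K(u,w)\,du=\Res_{u=a}\big(\tilde F_u\tilde K(u,z)\big)\big(F_uK(u,w)\big)\,du=0 .
\]
The function is an absolutely convergent sum of products of two partial fractions, and each product has total residue zero. Hence the residues at $u=z$ and $u=w$ cancel, that is, $K(z,w)=-\tilde K(w,z)$. The third statement now follows from the second one for $\tilde K$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
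For every $k\in\cM_2$ we have $\Omega_n[k]\in\cM_n$. Moreover, $\Omega_n[0]=0$.
\end{lemma}

\begin{proof}
There are no poles on the diagonals. For $n=2$ this is clear from
\[
\Omega_2[k]=\frac{k(z_1,z_2)-k(z_2,z_1)}{z_1-z_2}-k(z_1,z_2)k(z_2,z_1).
\]
For $n\geq3$ the pole at $z_i=z_j$ is at most simple. The residue of a cycle that contains $i\mapsto j$ cancels that of the cycle with $i$ and $j$ exchanged. In particular $\Omega_n[0]$ is a rational function without poles that vanishes at infinity, so it is zero.

Now write $k=\sum_\nu\lambda_\nu k_\nu$, where each $k_\nu$ has the form $(z-a)^{-i}(w-a')^{-j}$. Then $\Omega_n[k]$ is a polynomial of degree at most $n$ in the $\lambda_\nu$. The coefficient of a monomial is a rational function that vanishes at infinity in each variable and has no diagonal poles. So it is a finite sum of products $\prod_i(z_i-a_i)^{-j_i}$, where each $a_i$ is a pole of some $k_\nu$ in the monomial.

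Compute the coefficients of these products by the Cauchy formula on tori $|z_i-a_i|=\delta_i$, with fixed, small, distinct radii. This bounds them by a constant that does not depend on the monomial. Summing over all monomials, we find that the coefficient of $\prod_i(z_i-a_i)^{-j_i}$ in $\Omega_n[k]$ is $O(e^{-c\max_i|a_i|^\rho})$ for some $c>0$.
\end{proof}

By polarization, $\Omega_n[k]\in\hbar\cM_n[[\hbar]]$ for the kernel of equation~\eqref{eq:K}.

\section{Proof of the closed formula via the loop equations}

Let $k$ be the kernel~\eqref{eq:K}, and put
\[
\omega_n=\Omega_n[k]\,dz_1\cdots dz_n+\delta_{n,1}\,\omega_{0,1}/\hbar+\delta_{n,2}\,\omega_{0,2}.
\]
We fix $a\in\cC$, distinct points $z_i\notin\cC$ for $i$ in a finite set $I$, and a small disc $U$ around $a$ that is invariant under $u\mapsto\bar u$ and avoids the $z_i$. All statements are understood order by order in $\hbar$.

\subsection{Regular kernels}

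We call a meromorphic function $\phi$ on $U$ \emph{balanced} if $\phi(u)+\phi(\bar u)$ is holomorphic at $a$. This is equivalent to $\Res_{a}x^l\phi\,dx=0$ for all $l\geq0$. A holomorphic form divided by $dx$ is balanced. If $d\phi/dx$ is balanced, then so is $\phi$.

\begin{definition}
A kernel $N(u,v)$ on $U\times U$, meromorphic with poles only on $u=a$ and $v=a$, is \emph{regular} if $F_u\tilde F_vN$ is holomorphic.
\end{definition}

\begin{lemma}\label{lem:regular}
If $N$ is regular, then $x(u)N$, $\hat y_uN$, and $\hat y^{\mathsf t}_vN$ are regular, and $N(u,u)/x'(u)$ is balanced.
\end{lemma}

\begin{proof}
By equation~\eqref{eq:intertwine}, the operators $FxF^{-1}$, $F\hat yF^{-1}$, and $\tilde F\hat y^{\mathsf t}\tilde F^{-1}=(F\hat yF^{-1})^{\mathsf t}$ have holomorphic coefficients on $U$. This proves the first claim.

For any differential operator $O$ and any kernel $N'$ with poles only on $u=a$ and $v=a$ we have
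\[
\Res_{u=a}\,(O^{\mathsf t}_vN')(u,u)\,du=\Res_{u=a}\,(O_uN')(u,u)\,du .
\]
Indeed, this is clear for a multiplication operator and for $\partial$, and it passes to products. Write $N=F^{\mathsf t}_vF_u^{-1}N_0$ with $N_0$ holomorphic. We get $\Res N(u,u)\,du=\Res N_0(u,u)\,du=0$. The same applies to the regular kernels $x(u)^lN$.
\end{proof}

\subsection{The loop equations}

We suppress the factors $dz_i$, $i\in I$, and write
\begin{gather*}
W_I(u)=\frac{\omega_{1+|I|}(u,z_I)}{dx(u)},\qquad
W_I(u,v)=\frac{\omega_{2+|I|}(u,v,z_I)}{dx(u)\,dx(v)},\\
W^{\mathrm{reg}}_I(u,v)=W_I(u,v)-\frac{\delta_{I,\emptyset}}{(x(u)-x(v))^2}.
\end{gather*}

\begin{proposition}\label{prop:balanced}
The functions $W_I(u)$ and
\[
Q_I(u)\coloneqq W^{\mathrm{reg}}_I(u,u)+\sum_{J\sqcup J'=I}W_J(u)W_{J'}(u)
\]
are balanced.
\end{proposition}

\begin{proof}
Let $K_\emptyset=K$. For $I\neq\emptyset$ let
\[
K_I(u,v)=(-1)^{|I|}\sum K(u,z_{i_1})K(z_{i_1},z_{i_2})\cdots K(z_{i_{|I|}},v),
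\]
where the sum is over the orderings of $I$. Near a point $u=v\neq a$ use the coordinates $x_1=x(u)$ and $x_2=x(v)$. Define
\begin{equation}\label{eq:Psi}
\Psi_I(u,v)=\exp\Big(\frac1\hbar\int_v^uy\,dx\Big)\frac{K_I(u,v)}{\sqrt{x'(u)x'(v)}}
=\frac{\delta_{I,\emptyset}}{x_1-x_2}+E_I(u,v),
\end{equation}
so that $E_I$ is a power series in $x_1-x_2$. Cutting each cycle at $u$, or at $u$ and $v$, gives
\[
W_I(u)=E_I(u,u),\qquad W_I(u,v)=-\sum_{J\sqcup J'=I}\Psi_J(u,v)\Psi_{J'}(v,u).
\]
For $I=\emptyset$ the first identity uses that $1/\big((u-v)\sqrt{x'(u)x'(v)}\big)-1/(x_1-x_2)$ is antisymmetric, so that it vanishes on the diagonal. The second identity says that
\[
W^{\mathrm{reg}}_I(u,v)=\frac{E_I(u,v)-E_I(v,u)}{x_1-x_2}-\sum_{J\sqcup J'=I}E_J(u,v)E_{J'}(v,u).
\]
Letting $v\to u$, we obtain
\begin{equation}\label{eq:Q}
Q_I(u)=(\partial_{x_1}-\partial_{x_2})E_I\big|_{v=u}.
\end{equation}
Under equation~\eqref{eq:Psi}, the operators $\hbar\partial_{x_1}$ and $-\hbar\partial_{x_2}$ on $\Psi_I$ correspond to $\hat y_u$ and $\hat y^{\mathsf t}_v$ on $K_I$.

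Let $I\neq\emptyset$. Then $K_I$ is regular by lemma~\ref{lem:K}, and
\[
W_I(u)=\frac{K_I(u,u)}{x'(u)},\qquad
\hbar\,Q_I(u)=\frac{\big((\hat y_u+\hat y_v^{\mathsf t})K_I\big)(u,u)}{x'(u)} .
\]
Both are balanced by lemma~\ref{lem:regular}.

For $I=\emptyset$ the kernel $K$ has a pole on the diagonal, so we use $N=(\hat y_u-\hat y^{\mathsf t}_v)K$ instead. It has no such pole, because $\partial_{x_1}+\partial_{x_2}$ annihilates $1/(x_1-x_2)$. By lemmas~\ref{lem:F} and~\ref{lem:K}, the series $F_uN=(y(u)-\hat y^{\mathsf t}_v)F_uK$ has no pole along $u=a$. In the same way $\tilde F_vN$ has no pole along $v=a$. Hence $N$ is regular. Now
\[
\hbar\,\frac{dW_\emptyset}{dx}=\frac{N(u,u)}{x'(u)},\qquad
\hbar^2\,\frac{dQ_\emptyset}{dx}=\frac{\big((\hat y_u+\hat y_v^{\mathsf t})N\big)(u,u)}{x'(u)} .
\]
These derivatives are balanced, and therefore so are $W_\emptyset$ and $Q_\emptyset$.
\end{proof}

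The statement about $W_I$ is the linear loop equation. We bring the quadratic one to its usual form.

\begin{proposition}\label{prop:QLE}
The function $\tilde Q_I(u)\coloneqq W_I(u,\bar u)+\sum_{J\sqcup J'=I}W_J(u)W_{J'}(\bar u)$ is holomorphic at $a$.
\end{proposition}

\begin{proof}
We first show that
\[
B_I(u,v)=W_I(u,v)+W_I(\bar u,v)+W_I(u,\bar v)+W_I(\bar u,\bar v)-\frac{2\,\delta_{I,\emptyset}}{(x(u)-x(v))^2}
\]
is holomorphic on $U\times U$. The contribution of $\Omega_{2+|I|}[k]$ can have poles only on $u=a$ and $v=a$. They cancel by the linear loop equation in each variable. For the contribution of $\omega_{0,2}$, choose a coordinate $\zeta$ with $x=x(a)+\zeta^2$. Then $\omega_{0,2}$ equals $d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$ plus a holomorphic form. The first term contributes exactly $2/(x(u)-x(v))^2$, and the second contributes a holomorphic function.

Now we have
\[
2\tilde Q_I(u)=B_I(u,u)+\sum_{J\sqcup J'=I}\big(W_J(u)+W_J(\bar u)\big)\big(W_{J'}(u)+W_{J'}(\bar u)\big)-\big(Q_I(u)+Q_I(\bar u)\big),
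\]
and the right-hand side is holomorphic by proposition~\ref{prop:balanced}.
\end{proof}

\subsection{The recursion from the loop equations}

\begin{proof}[Proof of theorem~\ref{thm:kernel}]
Put $\hat W_I(u)=W_I(u)-\delta_{I,\emptyset}\,y(u)/\hbar$ and
\[
R_I(u)=W_I(u,\bar u)+\sum_{J\sqcup J'=I}\hat W_J(u)\hat W_{J'}(\bar u).
\]
By proposition~\ref{prop:QLE}, the function $y(u)\hat W_I(\bar u)+y(\bar u)\hat W_I(u)+\hbar R_I(u)$ is holomorphic. By the linear loop equation, so is $(y(u)-y(\bar u))\hat W_I(u)-\hbar R_I(u)$. The form $dx(u)/(y(u)-y(\bar u))$ is holomorphic at $a$. Hence $\Omega_{1+|I|}[k](u,z_I)\,du$ has the same principal part at $a$ as
\[
\hbar\,\frac{R_I(u)\,dx(u)}{y(u)-y(\bar u)} .
\]
This form is odd under $u\mapsto\bar u$. By lemma~\ref{lem:cyclic}, $\Omega_{1+|I|}[k]$ is the absolutely convergent sum of its principal parts in the first variable. Therefore
\begin{equation}\label{eq:summedTR}
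\Omega_{1+|I|}[k](z,z_I)=\frac\hbar2\sum_{a\in\cC}\Res_{u=a}\Big(\frac1{z-u}-\frac1{z-\bar u}\Big)
\frac{R_I(u)\,dx(u)}{y(u)-y(\bar u)} .
\end{equation}
The series $R_I$ has no negative powers of $\hbar$. So equation~\eqref{eq:summedTR} expresses the coefficient of $\hbar^l$ in $\omega_n$, for $l\geq1$, through coefficients of orders $0,\dots,l-1$. The only non-zero coefficient of order $0$ is $\omega_{0,2}$. Comparing with equation~\eqref{eq:TR}, we find by induction on $l$ that the coefficient of $\hbar^l$ is $\omega_{g,n}$ if $l=2g-2+n$ for an integer $g\geq0$, and zero otherwise.
\end{proof}

\section{Proof of KP integrability via the Fredholm determinant}

\subsection{From cyclic sums to a determinant}

The relation between cyclic sums and KP tau functions is well known, see~\cite{Zho15,ABDKSb}. We include a proof that fixes the signs and covers infinite $\cC$.

\begin{proof}[Proof of theorem~\ref{thm:det}]
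Fix a polynomial $f$. For any $k\in\cM_2$ let $G_{ij}[k]$ be the sum of the double residues of $z^iw^jk(z,w)$ over $\cC^2$. For the kernel~\eqref{eq:K} this is $G_{ij}$. Let $M_n[k]$ be the sum of the $n$-fold residues of $f(z_1)\cdots f(z_n)\,\Omega_n[k]$.

Let $S$ be the shift matrix, $S_{ij}=\delta_{i+1,j}$, and define $D$ by $\sum D_{ji}u^jv^i=(f(u)-f(v))/(u-v)$. For $\phi,\psi\in\cM_1$ we have
\begin{equation}\label{eq:product}
\langle f\phi\psi\rangle=\sum_{i,j}\langle u^j\phi\rangle\,D_{ji}\,\langle u^i\psi\rangle .
\end{equation}
For rational $\phi$ and $\psi$ this follows by expansion at infinity, and in general by absolute convergence. In particular $M_1[k]=\tr(GD)$.

Define $\delta k(z,w)=-\langle f\,K(z,\cdot)K(\cdot,w)\rangle$. Explicitly,
\[
\delta k(z,w)=-\langle f\,e_z\,k(\cdot,w)\rangle+\langle f\,k(z,\cdot)\,e_w\rangle-\langle f\,k(z,\cdot)\,k(\cdot,w)\rangle .
\]
So $\delta k\in\cM_2$, and by equation~\eqref{eq:product} its matrix is
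\begin{equation}\label{eq:riccati}
\delta G=-f(S)\,G+G\,f(S)^{\mathsf t}-GDG .
\end{equation}
Each $(n+1)$-cycle arises in one way by inserting the last point into an $n$-cycle. Taking the residues in that point first, we get $M_{n+1}[k]=\frac{d}{d\lambda}M_n[k+\lambda\,\delta k]\big|_{\lambda=0}$. Thus $M_n=\delta^{n-1}\tr(GD)$, where $\delta$ is the derivation of $\C[G_{ij}]$ given by equation~\eqref{eq:riccati}. In other words,
\[
\sum_{n\geq1}\frac{s^{n-1}}{(n-1)!}M_n=\tr\big(G(s)D\big),
\]
where $G(s)$ is the formal flow of~\eqref{eq:riccati} with $G(0)=G$.

Let $h_s=h[sf]$. Then $\partial_sh_s=e^{sf(S)^{\mathsf t}}De^{-sf(S)}$, and differentiation shows that
\[
G(s)=e^{-sf(S)}\,(1+Gh_s)^{-1}G\;e^{sf(S)^{\mathsf t}} .
\]
All matrix products here are finite sums at each order in $s$. It follows that
\[
\tr\big(G(s)D\big)=\tr\big((1+Gh_s)^{-1}G\,\partial_sh_s\big)=\partial_s\log\det(1+Gh_s).
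\]
These identities are polynomial in $k$ at each order in $s$, so they also hold for $k\in\hbar\cM_2[[\hbar]]$. With theorem~\ref{thm:kernel} we obtain $Z=\det(1+G\,h[f])$.

Finally, $h[f]_{ji}=(-1)^is_{(j|i)}(t)$ is a hook Schur function, up to sign. By the Cauchy--Binet and Giambelli formulas,
\[
Z=\sum_{\lambda=(j_1,\dots,j_l|i_1,\dots,i_l)}(-1)^{i_1+\dots+i_l}\det\big(G_{i_\mu j_\nu}\big)_{\mu,\nu=1}^l\;s_\lambda(t).
\]
This is the KP tau function of the point of the big cell of the Sato Grassmannian with affine coordinates $G_{ij}$, see for instance~\cite{HB21}.
\end{proof}

\subsection{Integrals over the real line}\label{sec:realline}

From now on the curve is~\eqref{eq:curve}, so that
\[
\eps(z)=\frac{z}{\pi^2\sin(\pi b^{-1}\sqrt z)\,\sin(\pi b\sqrt z)} .
\]
The set $\cC\cup\cC^\vee$ is separated and has positive distance from $\R$. Let $U_\delta$ be the complement of its $\delta$-neighbourhood. For large $z\in U_\delta$, the number $\zeta=b^{\pm1}\sqrt z$ has distance at least $c/|\zeta|$ from $\Z$, and so $|\sin\pi\zeta|\geq c'e^{\pi|\im\zeta|}/|\zeta|$. Since $b^2\notin\R$, the expression $|\im bw|+|\im b^{-1}w|$ is a norm in $w\in\C$.

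It follows that $\alpha$ and $\beta$ have polynomial growth on $U_\delta$, and that $\eps=O(e^{-c\sqrt{|z|}})$ there. By the Cauchy formula the curve is tame with $\rho=1/2$. In particular, by theorem~\ref{thm:kernel}, the sum in equation~\eqref{eq:amp} converges to a holomorphic function for small momenta.

\begin{proof}[Proof of theorem~\ref{thm:closed}]
Let $\cT$ be the algebra of meromorphic functions with poles of bounded order in $\cC\cup\cC^\vee$ and polynomial growth on each $U_\delta$. Let $\cS$ be the ideal of those that are $O(e^{-c\sqrt{|z|}})$ on each $U_\delta$, for some $c>0$. The operators $V$ and $\kappa$ have coefficients in $\hbar\cS[[\hbar]]$.

For $\phi\in\cS$ let $P^\vee\phi$ be the sum of the principal parts at $\cC^\vee$. Both $P$ and $P^\vee$ map $\cS$ to $\cT$. Closing contours along large circles in $U_\delta$ gives
\[
\langle\phi\rangle=\frac1{2\pi i}\int_\R\phi\,du,\qquad P\phi+P^\vee\phi=\phi,\qquad P\phi-P^\vee\phi=H\phi .
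\]
For $q\in\cT$ put $\psi=(1+PV)^{-1}q$ and $\phi=Tq=V\psi$. Then $\psi=q-P\phi$ and $F\psi=q+P^\vee\phi$. Hence $\phi=\kappa(F+1)\psi=2\kappa q-\kappa H\phi$, and so
\[
Tq=2\sum_{l\geq0}(-\kappa H)^l\kappa\,q .
\]
Now take $f=\sum_j\lambda_jf_j$ with polynomials $f_j$. The coefficient of $\lambda_1\cdots\lambda_n$ in
\[
\log Z=\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\tr\big(G\,h[f]\big)^l
\]
is equation~\eqref{eq:closed}, with $f_j$ in place of $f_{p_j}$.

It remains to pass from polynomials to the functions $f_{p_j}$. Fix an order in $\hbar$. On a strip around $\R$, the relevant coefficients of $\kappa$ are $O(e^{-c\sqrt{|u|}})$. The operator $H$ takes holomorphic functions with decay of this type to bounded holomorphic functions on a narrower strip. For small momenta, the function on which the operators in $L_I$ act is entire and is $O(e^{c(\sqrt{|u|}+\sqrt{|v|})/4})$. Therefore
\[
L_I(u,v)=O\big(e^{-3c\sqrt{|u|}/4+c\sqrt{|v|}/4}\big)
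\]
on $\R^2$, uniformly in the momenta. So the right-hand side of~\eqref{eq:closed} is holomorphic near $p=0$ and can be expanded under the integrals. By the polynomial case, both sides have the same Taylor series.
\end{proof}

\begin{remark}\label{rem:duality}
The substitution $b\to1/b$ exchanges $x$ and $y$. Let $F^\vee$ be the Fourier operator after this exchange, with $\hbar$ replaced by $-\hbar$. By equation~\eqref{eq:intertwine}, $F^\vee F$ commutes with $x$ and with $\hat y$, so it is a series of constants. The coefficients of $F^\vee F-1$ lie in $\cS$, and hence $F^\vee=F^{-1}$. Thus the substitution $(b,\hbar)\to(1/b,-\hbar)$ changes the signs of $\kappa$ and $H$ and reverses the orientation of $\R$. Each term on the right-hand side of~\eqref{eq:closed} is unchanged. This recovers the identity $\A^{(1/b)}_{g,n}=(-1)^n\A^{(b)}_{g,n}$ of~\cite{CEMRc}.
\end{remark}

\section{Solution of the bootstrap problem}

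We write $p_*=(b+b^{-1})/2$.

\subsection{Null solutions}

The proof compares the densities of zeros and poles, as is done in~\cite{CEMRb} for the two cases treated there.

\begin{proof}[Proof of proposition~\ref{prop:null}]
Let $\nu=\pi/(2\operatorname{area}(\C/\Lambda))$. There is an odd theta function $\vartheta_0$ with simple zeros at $\Lambda$, and an even one $\vartheta_1$ with simple zeros at $p_*+\Lambda$, such that $|\vartheta_i(u)|e^{-\nu|u|^2}$ is $\Lambda$-periodic. We normalize them by $\vartheta_0'(0)=\vartheta_1(0)=1$.

The set $\Lambda_\chi$ is obtained from $\chi p_*+\Lambda$ by deleting the $\chi-1$ rows with $|r|<\chi/2$ and the $\chi-1$ columns with $|s|<\chi/2$. These are the zero sets of the functions
\[
\sin\pi(bu-rb^2-\chi/2),\qquad \sin\pi(b^{-1}u-sb^{-2}-\chi/2).
\]
Let $\Sigma(u)$ be the product of these $2\chi-2$ sines, divided by a polynomial with simple zeros at the $(\chi-1)^2$ crossing points. Let $E=\vartheta_i/\Sigma$ with $i\equiv\chi\bmod2$. This is an entire function with simple zeros exactly at $\Lambda_\chi$. It has a definite parity and $E(0)\neq0$, so it is even, and we scale it so that $E(0)=1$. Put
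\[
\Theta(p)=(b^2-b^{-2})^n\,\frac{\vartheta_0(2p_1)\cdots\vartheta_0(2p_n)}{\prod_{\pm}E(p_1\pm p_2\pm\dots\pm p_n)} .
\]
Note that $\sum_\pm|p_1\pm p_2\pm\dots\pm p_n|^2=2^{n-1}|p|^2$.

Let $n\geq4$. At distance at least $\delta$ from $\Lambda_\chi$ we have $1/E(u)=O(e^{-\nu|u|^2+C|u|})$. This is clear away from the zeros of $\vartheta_i$, and near the deleted zeros it follows from the maximum principle. Hence
\[
\Theta=O\big(e^{(4-2^{n-1})\nu|p|^2+C'|p|}\big)
\]
away from the resonance hyperplanes, and $\Theta$ is a non-zero null solution. The substitution $b\to1/b$ changes only the sign of $b^2-b^{-2}$. The substitution $(b,p)\to(-ib,ip)$ also changes this sign, multiplies each $\vartheta_0$ by $i$, and preserves each factor $E$. So $\Theta$ satisfies equation~\eqref{eq:sym}.

Let $n\leq3$, let $\D$ be a null solution, and fix generic $p_2,\dots,p_n$. Then $\D/\Theta$ is entire in $p_1$. Remove from the $p_1$-plane small disjoint discs, of a fixed radius, around the zeros of all the theta functions involved. On the rest of the plane
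\[
|\Theta|\geq c\,e^{(4-2^{n-1})\nu|p_1|^2}\prod_\pm|\Sigma(p_1\pm p_2\pm\dots\pm p_n)| .
\]
The last product is constant if $\chi=1$, and it grows exponentially in $|p_1|$ if $\chi\geq2$. We have $n\leq2$, or else $n=3$ and $\chi\geq3$. In both cases $|\Theta|$ grows at least exponentially, so $\D/\Theta$ tends to zero outside the discs. By the maximum principle $\D=0$.
\end{proof}

\subsection{Admissibility of the amplitudes}

\begin{proposition}\label{prop:adm}
The family $(\A_{g,n})$ is admissible.
\end{proposition}

\begin{proof}
Let $\chi\geq2$ and $n\geq2$. We estimate equation~\eqref{eq:graphs} for bounded momenta. An edge between vertices of colours $m$ and $m'$ contributes a linear combination of the numbers $(m\pm m')^{-2l-2}$ with $m\pm m'\neq0$. So it contributes $O((1+|m-m'|)^{-2})$. A vertex $v$, together with its legs, contributes $O(e^{-\pi m_vd_v|\im b^2|})$, where
\[
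d_v=\chi_v-2\sum_{\text{legs }j\text{ at }v}|r_j| .
\]
As $\chi\geq2$, a vertex with $\chi_v=1$ has at most two legs. Hence all $d_v$ are positive on the $r$-tube, and the sum converges there to a holomorphic function. It is symmetric and odd, and each term vanishes at $p_1=1/(2b)$.

For $n=2$, at most one vertex has $d_v<1/2$. This vertex has $\chi_v=1$, so it is joined by an edge to another vertex. That edge makes the sum over its colour uniformly bounded. Hence $\A_{g,2}$ is bounded on bounded subsets of the $r$-tube.

The statements about the $s$-tube and about $p_1=b/2$ follow from remark~\ref{rem:duality}. The two continuations agree on the intersection of the tubes, which is convex.
\end{proof}

\subsection{Uniqueness from the Fay identity}

Put $\nabla(z)=\sum_{l\geq1}z^{-l}\partial_{t_l}/l$ and $\Delta(z)=e^{\nabla(z)}-1$. The logarithm $\mathcal F$ of a KP tau function satisfies the differential Fay identity~\cite{TT95}
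\begin{equation}\label{eq:Fay}
\exp\big(\Delta(z)\Delta(w)\mathcal F\big)=1-\frac{\big(\Delta(z)-\Delta(w)\big)\,\partial_{t_1}\mathcal F}{z-w}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The amplitudes are admissible by proposition~\ref{prop:adm}, and they are KP integrable by theorem~\ref{thm:det}. Suppose that $\A'$ is a different family with both properties. Among the pairs $(g,n)$ with $\D\coloneqq\A'_{g,n}-\A_{g,n}\neq0$, choose those with minimal $\chi$, and among them the one with maximal $n$. Then $n\geq2$ and $\chi\geq2$. We show that $\D$ is given by one function of one variable, that this function is doubly periodic, and that it has no singularities.

\emph{Reduction to one variable.} The logarithms of both partition functions are $O(\hbar)$. So the coefficient of $\hbar^\chi$ in their difference satisfies the linearization of equation~\eqref{eq:Fay} at $\mathcal F=0$. This coefficient has degree $n$ in $t$. Let $\mathcal D$ be its homogeneous part of degree $n$, which is the contribution of $\D$. The terms of degree $n-2$ in the linearized identity give
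\[
\nabla(z)\nabla(w)\,\mathcal D=-\frac{\big(\nabla(z)-\nabla(w)\big)\,\partial_{t_1}\mathcal D}{z-w},
\qquad\text{that is,}\qquad
\frac{\partial_{t_i}}{i}\frac{\partial_{t_j}}{j}\,\mathcal D=\partial_{t_1}\frac{\partial_{t_{i+j-1}}}{i+j-1}\,\mathcal D .
\]
Hence the symmetric form $M'_{g,n}-M_{g,n}$ equals $\ell(f_1'\cdots f_n')$ for a linear functional $\ell$ on $\C[z]$. We have $f_p'=-\pi\sin(2\pi p\sqrt z)/\sqrt z$. With the even power series $\eta(p)=(-\pi^2)^n\,\ell\big(\cos(2\pi p\sqrt z)\big)$, this becomes
\begin{equation}\label{eq:box}
\D(p_1,\dots,p_n)=\int_{-p_1}^{p_1}\!\cdots\int_{-p_n}^{p_n}\eta(q_1+\dots+q_n)\,dq_n\cdots dq_1 .
\end{equation}

Write $p=rb+sb^{-1}$, and let $\mathfrak X$ be the union of the strips $|r|<1/2$ and $|s|<1/2$. It is simply connected. Equation~\eqref{eq:box} gives $2^n\eta(p)=(\partial_{p_1}\cdots\partial_{p_n}\D)(p,0,\dots,0)$, so $\eta$ extends holomorphically to $\mathfrak X$. By analytic continuation, equation~\eqref{eq:box} holds whenever $\sum_j|r_j|<1/2$ or $\sum_j|s_j|<1/2$.

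\emph{Periodicity.} Let $\theta$ be the odd primitive of $\eta$ on $\mathfrak X$. Equation~\eqref{eq:box} gives
\[
(\partial_{p_2}\cdots\partial_{p_n}\D)(p_1,q,0,\dots,0)=2^{n-1}\big(\theta(q+p_1)-\theta(q-p_1)\big).
\]
By condition (c) of definition~\ref{def:adm}, the function $\theta$ has period $b^{-1}$ on the strip $|r|<1/2$ and period $b$ on the strip $|s|<1/2$. The two quotient annuli embed in $\C/\Lambda$. They cover everything except the image of $p_*$, and they intersect in the open parallelogram $|r|,|s|<1/2$. So $\theta$ extends to an odd $\Lambda$-periodic function that is holomorphic outside $p_*+\Lambda$.

\emph{The singularity is removable.} Let $\phi$ be the $n$-fold primitive of $\eta$ on $\mathfrak X$ that vanishes to order $n$ at $0$. Then $\phi(-p)=(-1)^n\phi(p)$ and $\phi^{(n-1)}=\theta$. For $p\in\mathfrak X$, equation~\eqref{eq:box} gives
\begin{equation}\label{eq:diag}
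\D(p/n,\dots,p/n)=2\phi(p)+\sum_{l=1}^{n-1}(-1)^l\binom nl\phi\big((1-2l/n)\,p\big).
\end{equation}
The sum over $l$ is holomorphic near $p=p_*$.

If $n\geq3$, then $(p_*/n,\dots,p_*/n)\in\mathfrak T_n$. So the left-hand side of~\eqref{eq:diag} is holomorphic near $p_*$, and therefore so are $\phi$ and $\theta$.

If $n=2$, equation~\eqref{eq:diag} shows that $\phi$ is bounded near $p_*$ in $\mathfrak X$. By periodicity $\theta$ has zero residue at $p_*$, so $\phi$ extends to a single-valued primitive of $\theta$ on a punctured disc around $p_*$. Since $\theta(2p_*-p)=-\theta(p)$, the difference $\phi(2p_*-p)-\phi(p)$ is constant. The sets $\mathfrak X$ and $2p_*-\mathfrak X$ cover the punctured disc. Hence $\phi$ is bounded on it, and $\theta$ is again holomorphic at $p_*$.

Thus $\theta$ is entire, doubly periodic, and odd, so it vanishes. By equation~\eqref{eq:box} we get $\D=0$, a contradiction.
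\end{proof}

\end{document}
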